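\documentclass[twocolumn,amsmath,amssymb,pre]{revtex4}
\usepackage{bm}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\kc}{k_{\mathrm{crit}}}

\begin{document}

\title{Theory of an electrodeposition front coupled to its convection roll:
dispersion relation and velocity field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A deposit growing in a thin horizontal cell is preceded by a gravity-driven
convection roll. Schr\"oter et al.\ measured the dispersion relation of such a
front and fitted it with the Saffman-Taylor formula. We derive the dispersion
relation from a transport-limited model in which front and roll are coupled.
For the three-dimensional Stokes equations, with no expansion in the cell
thickness or the Rayleigh number, long waves obey
$\sigma^2=v(m-\Gamma)k^2/(-dm/dv)$. Here $v$ is the growth velocity, $\Gamma$
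the capillary length and $m$ the thickness of the depleted layer. We prove that
every steady roll increases $m$, so convection can destabilize a front which is
otherwise stable at all wavelengths. In the diffusion-hindered spreading regime
we treat all wavenumbers. There is a single unstable band precisely when
$\Gamma<m$, and the orientation of the roll lags behind the front even without
a hydrogel.
\end{abstract}

\maketitle

\section{Introduction}
A growing interface alters the medium into which it advances, and its shape is
largely decided by the layer it builds up ahead of itself. In thin-layer
electrodeposition this layer is lighter than the bulk solution. In a horizontal
cell it therefore turns over and forms a convection roll
\cite{huth,chazalviel96}.

Our subject is the effect of this roll on the stability of the front. The
question is raised by the finger morphology of copper deposits
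\cite{trigueros}, which is associated with a hydroxide gel and disappears when
convection is suppressed \cite{lopez}. Schr\"oter et al.\ \cite{schroeter}
measured its dispersion relation, found a limited band of unstable modes, and
fitted the Saffman-Taylor formula to it. They also found that the cathodic roll
reaches a constant length and that its orientation lags behind the front. They
left open whether the lag is caused by the gel, offered two tentative reasons
why fingers need convection, and called for a quantitative theory.

Stability analyses of electrodeposition follow Mullins and Sekerka
\cite{mullins}. They include reaction kinetics, transients, space charge,
surface conduction and surface films \cite{barkey,elezgaray,nielsen,khoo,zhang},
as well as electroconvection with an imposed flow \cite{li}. In solidification,
convection in the basic state has been represented by an assumed boundary layer
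\cite{hennenberg}. Buoyancy-driven transport in a narrow gap is described by the
Erdogan-Chatwin equation \cite{erdogan,salmon,rajamanickam}, which corresponds
to the diffusion-hindered spreading (DHS) regime of Ref.~\cite{chazalviel96}.
To our knowledge, the stability of a growing deposit together with the
gravity-driven roll which it generates has not been calculated.

We carry out this calculation. The central quantity is the salt deficit per unit
area of front. Using such a content as a variable is the idea of the
boundary-layer model of solidification \cite{benjacob}. Here it leads to an
exact law for the full flow problem.

Section \ref{sec:model} sets out the model. Section \ref{sec:disp} treats the
dispersion relation: \ref{sec:planar} constructs the planar front,
\ref{sec:long} and \ref{sec:all} contain the results for long waves and for all
wavenumbers, and \ref{sec:test} compares them with the measurements.
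Section \ref{sec:flow} deals with the size and orientation of the roll, and
Section \ref{sec:concl} concludes.

\section{Model equations}
\label{sec:model}
The plates are at $z=\pm d/2$, and $\av{\cdot}$ denotes the average over $z$.
The envelope of the deposit is a vertical wall $y=h(x,t)$, and a binary
electroneutral electrolyte fills $y>h$. Let $c_0$ be the bulk concentration and
$c_0-\Delta c$ the concentration at a flat front. The depletion
$s=(c_0-c)/\Delta c$ and the fluid velocity $\bm u$ obey
\begin{gather}
\partial_t s+\bm u\cdot\nabla s=D\nabla^2s, \label{eq:s}\\
\eta\nabla^2\bm u-\nabla p+Bs\,\bm e_z=0,\qquad \nabla\cdot\bm u=0 .
\label{eq:u}
\end{gather}
$D$ is the ambipolar diffusion constant, $\eta$ the viscosity and
$B=g\,\Delta c\,\partial\rho/\partial c$. On the plates $\bm u=0$ and
$\partial_zs=0$. Both fields vanish far ahead. At the front
\begin{equation}
\bm u=0,\qquad s=1-\Gamma\kappa,\qquad v_n=-D\av{\partial_ns},
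\label{eq:front}
\end{equation}
where $v_n$ is the normal velocity and the curvature $\kappa$ is positive at
tips.

The last condition has the following origin. Since anions are not discharged,
the current into the front is proportional to $\partial_nc$. We assume a deposit
of uniform mean density, equal to the density of steady planar growth. For
$\Delta c=c_0$ a planar front then moves with the anion drift velocity, as it
should \cite{drift}. Its velocity $v$ is set by the current.

The capillary length $\Gamma\ge0$ is phenomenological. It takes the place of the
effective surface tension of Ref.~\cite{schroeter}, and the gel enters only
through it. The other parameters are
\begin{equation}
\Ra=Bd^3/(\eta D),\qquad \Pe=vd/D .
\end{equation}

We also use the DHS approximation, which applies when $s$ is nearly uniform in
$z$ and varies slowly on the scale $d$. With $\nabla$ now horizontal, the
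horizontal velocity and the averaged depletion satisfy
\cite{erdogan,salmon,rajamanickam}
\begin{gather}
\bm u=\frac{B}{6\eta}\Big(z^3-\frac{zd^2}{4}\Big)\nabla s,\label{eq:cubic}\\
\partial_ts=-\nabla\cdot\bm J,\qquad
\bm J=-D\big(1+\ell^2|\nabla s|^2\big)\nabla s,\label{eq:ec}
\end{gather}
with $\ell=\Ra\,d/\sqrt{362880}$. At constant viscosity the averaged buoyancy
force is a gradient and drives no mean flow. Neglecting the turning region of the
roll, the front conditions become $s=1-\Gamma\kappa$ and $v_n=J_n$.
Table \ref{tab} shows where each description is used.

\begin{table}[b]
\begin{tabular}{l|l|l}
description & equations & sections\\ \hline
full Stokes flow & (\ref{eq:s})--(\ref{eq:front}) &
\ref{sec:planar}, \ref{sec:long}, \ref{sec:size}\\
DHS approximation & (\ref{eq:cubic}), (\ref{eq:ec}) &
\ref{sec:all}, \ref{sec:lag}
\end{tabular}
\caption{The two descriptions of the roll.}
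\label{tab}
\end{table}

\section{Dispersion relation}
\label{sec:disp}
We displace a planar front by a small multiple of $e^{\sigma t+ikx}$, $k>0$, and
seek $\sigma(k)$. In Sections \ref{sec:planar} and \ref{sec:long} the derivations
use units with $d=D=\eta=1$, so that $v=\Pe$. There $\nabla$ and $\Delta$ act on
$(y,z)$. Integrals and the $L^2$ norm $\|\cdot\|$ refer to the comoving half
strip $y>0$, $|z|<1/2$.

\subsection{The planar front}
\label{sec:planar}
A planar state consists of a depletion $S(y,z)$ and a roll
$\bm U=(0,\partial_z\psi,-\partial_y\psi)$, $\psi\in H^2_0$, with
\begin{gather}
-v\,\partial_yS+\bm U\cdot\nabla S=\Delta S,\label{eq:S}\\
\int\Delta\psi\,\Delta\chi=\Ra\int\chi\,\partial_yS
\quad\text{for all }\chi\in H_0^2 .\label{eq:psi}
\end{gather}
We require $S-e^{-vy}\in X$, where $X$ is the space of functions $r$ with
$e^{vy/2}r\in H^1$ and $r=0$ at $y=0$. The corresponding weighted space of source
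terms, with one negative derivative, is called $X'$. Integration of
Eq.~(\ref{eq:S}) gives
\begin{equation}
-\partial_y\av S+\av{U_yS}=v\av S,\label{eq:first}
\end{equation}
so the growth condition in Eq.~(\ref{eq:front}) holds automatically. The
thickness of the depleted layer is defined as
\begin{equation}
m=\int_0^\infty\av S\,dy .
\end{equation}

\emph{Result 1. Planar states exist for all $\Ra\ge0$ and $v>0$. Without
convection $m=D/v$. For $\Ra>0$ every planar state has}
\begin{equation}
m>D/v .\label{eq:thick}
\end{equation}

First let $\psi\in H_0^2$ be arbitrary. The operator
$-\Delta-v\partial_y:X\to X'$ is invertible, because the weight turns it into
$-\Delta+v^2/4$. The advection term $\nabla\cdot(\bm Ur)$ is a compact
perturbation, since $\bm U\in L^4$. Multiplying the homogeneous equation by $r$
gives $\|\nabla r\|=0$. Hence Eq.~(\ref{eq:S}) has a unique solution, which
depends analytically on $\psi$. By the maximum principle $0<S\le1$, and
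$\max_zS$ does not increase with $y$.

Multiply Eq.~(\ref{eq:S}) by $\Phi'(S)-\Phi'(1)$, where $\Phi(0)=0$. The flow
drops out on integration:
\[
\int\Phi''(S)|\nabla S|^2=v\,[\Phi'(1)-\Phi(1)] .
\]
The choices $\Phi''=1$ and $\Phi''=1/(S+\epsilon)$, $\epsilon\to0$, give
\begin{equation}
\|\nabla S\|^2=\frac v2,\qquad \int\frac{|\nabla S|^2}{S}=v .\label{eq:id}
\end{equation}
Multiplying by $y$ instead gives
\begin{equation}
vm-1=\int U_yS=-\int\psi\,\partial_zS .\label{eq:moment}
\end{equation}
By Eq.~(\ref{eq:id}) and the Cauchy-Schwarz inequality,
\[
1=\Big(\int\partial_yS\Big)^2\le\int S\int\frac{|\nabla S|^2}{S}=mv .
\]
Equality requires $S=e^{-vy}$. Then Eq.~(\ref{eq:S}) forces $\psi=0$, and
Eq.~(\ref{eq:psi}) forces $\Ra=0$. This proves Eq.~(\ref{eq:thick}). The
momentum balance entered only in the last step, so every nonzero steady roll
thickens the layer, whatever the rheology. Flow-independent estimates of a
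similar kind are known for flames \cite{constantin}.

For existence, write Eq.~(\ref{eq:psi}) as $\psi=\Ra\,\mathcal T(\psi)$. By
Eq.~(\ref{eq:id}) the analytic map $\mathcal T$ has bounded range in $H_0^2$. On
bounded sets of $\psi$, Eq.~(\ref{eq:moment}) bounds $m$. Monotonicity of
$\max_zS$ gives
\[
Y\max_zS(Y,z)\le\int\big(S+|\partial_zS|\big)\le m+\sqrt{vm},
\]
so $\int_{y>Y}S^2=O(1/Y)$ uniformly. The functions $S$ are therefore precompact
in $L^2$. Since $\int\chi\,\partial_yS=-\int S\,\partial_y\chi$, the map
$\mathcal T$ is compact, and Schauder's theorem provides a solution.

We call a planar state \emph{regular} if $1-\Ra\,\mathcal T'(\psi)$ is
invertible. It then depends smoothly on $v$, and $m'=dm/dv$ at fixed $\Ra$ is
defined. For given $v$, regular states exist for all $\Ra$ outside a countable
set. This follows from analytic continuation theory \cite{dancer}: for a compact
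real-analytic $\mathcal T$, the solution curve through $(\Ra,\psi)=(0,0)$ extends
to a path on which nonregular points are isolated, and which is either unbounded
or a closed loop. A loop would need a second solution at $\Ra=0$, and there is
none. As $\mathcal T$ is bounded, the path reaches every $\Ra>0$.

\subsection{Results for long waves}
\label{sec:long}
Let $T_kr$ be the Stokes flow at wavenumber $k$ driven by the force $r\bm e_z$,
with no slip on all walls. Perturbations ahead of a rigid, uniformly moving front
are governed by the operator $\mathcal A(\sigma,k):X\to X'$,
\begin{align}
\mathcal A\,r={}&(\sigma+k^2-v\partial_y+\bm U\cdot\nabla-\Delta)\,r\nonumber\\
&+\Ra\,(T_kr)\cdot\nabla S .
\end{align}
Regularity means that $\mathcal A(0,0)$ is invertible. We call the roll
\emph{stable} if $\mathcal A(\sigma,0)$ is invertible for all real $\sigma\ge0$.
This is weaker than linear stability of the roll at a rigid front. It holds for
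small $\Ra$, where $\mathcal A$ is coercive.

\emph{Result 2. For a regular planar state with $m'\ne0$ and $m\ne\Gamma$, exactly
two growth rates tend to zero with $k$. In physical units they are}
\begin{equation}
\sigma=\pm k\sqrt{\frac{v\,(m-\Gamma)}{-dm/dv}}+O(k^2).\label{eq:main}
\end{equation}
\emph{If the roll is stable and $\Gamma<m$, every sufficiently small $k$ has a
real positive growth rate, whatever the value of $m'$.}

\subsubsection{An exact balance}
Prescribe a front displacement $e^{\sigma t+ikx}$. The response $(s_1,\bm u_1)$
solves the Stokes equations with force $\Ra\,s_1\bm e_z$ and
\begin{equation}
(\sigma+k^2-v\partial_y+\bm U\cdot\nabla-\Delta)s_1+\bm u_1\cdot\nabla S=0 .
\label{eq:lin}
\end{equation}
At $y=0$ we have $s_1=-\partial_yS-\Gamma k^2$ and $\bm u_1=-\partial_y\bm U$. The
growth condition is $E=0$, where
\[
E(\sigma,k)=-\av{\partial_ys_1+\partial_y^2S}_{y=0}-\sigma .
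\]
Since $\av{U_y}=0$ for all $y$, Eq.~(\ref{eq:first}) shows that at $y=0$
\[
\av{\partial_y^2S}=v^2,\quad \av{s_1}=v-\Gamma k^2,\quad \av{u_{1y}}=0 .
\]
We integrate Eq.~(\ref{eq:lin}), use $\nabla\cdot\bm u_1=-iku_{1x}$, and obtain
\begin{equation}
E=(\sigma+k^2)\int s_1+ik\int u_{1x}S-\sigma-v\Gamma k^2 .\label{eq:E}
\end{equation}
To find $E$ to second order we thus need the fields only to first order.

\subsubsection{The response of the roll}
To first order the roll is shifted, adjusted to the local velocity and turned
with the front. With $P$ the pressure of the planar state, we set
\begin{align}
s_a&=-\partial_yS+\sigma\,\partial_vS-\Gamma k^2S,\nonumber\\
\bm u_a&=-\partial_y\bm U+\sigma\,\partial_v\bm U-ikU_y\bm e_x-k^2\psi\,\bm e_z,
\label{eq:ansatz}\\
p_a&=-\partial_yP+\sigma\,\partial_vP .\nonumber
\end{align}
These fields satisfy the boundary conditions and incompressibility exactly.

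They also lie in the required spaces. Stokes flows with square integrable forces
are $H^2$ at convex corners \cite{kellogg}, and reflection in the plates gives
$e^{vy/2}S\in H^2$. For the pressure, average $\partial_yP=\Delta U_y$ with the
weight $w=1/4-z^2$. With a suitable additive constant this gives
$\av{wP}=\partial_y\av{wU_y}$. As $\partial_zP\in L^2$, we get $P\in L^2$, and in
the same way $\partial_vP\in L^2$.

Let $\varepsilon=|\sigma|+k$, and write
\[
\mathcal L(s,\bm u)=(-v\partial_y+\bm U\cdot\nabla-\Delta)s+\bm u\cdot\nabla S .
\]
Differentiation of Eq.~(\ref{eq:S}) gives
\[
\mathcal L(\partial_yS,\partial_y\bm U)=0,\qquad
\mathcal L(\partial_vS,\partial_v\bm U)=\partial_yS .
\]
The fields (\ref{eq:ansatz}) therefore leave the residual
$\sigma^2\partial_vS+O(k^2)$ in Eq.~(\ref{eq:lin}), measured in $X'$. In the $y$
and $z$ momentum equations the residual is $O(k^2)$ in $L^2$. In the $x$ equation
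the first-order term $-ik(\Delta U_y-\partial_yP)$ vanishes, leaving
$ik^3U_y-ik\sigma\partial_vP$. All residuals are $O(\varepsilon^2)$.

It remains to bound the correction uniformly in $k$. By the energy estimate and
the Poincar\'e inequality in $z$, the Stokes solution operator is bounded from
$L^2$ to $H^1$ uniformly in $k$. Let $k_j\to0$ and let $r_j$ converge weakly to
$r$ in $X$. The $(y,z)$ part of any weak limit of $T_{k_j}r_j$ is solenoidal. It
equals $T_0r$, because planar solenoidal test fields are admissible at every $k$.
The map $\bm u\mapsto\bm u\cdot\nabla S$ is compact from $H^1$ to $X'$, since
$e^{vy/2}\nabla S\in L^4$. Hence $(T_{k_j}r_j-T_0r_j)\cdot\nabla S\to0$ in $X'$.
This shows that $\mathcal A(\sigma,k)\to\mathcal A(\sigma,0)$ in operator norm,
uniformly in $\sigma$.

For a regular state $\mathcal A^{-1}$ is thus bounded near $(0,0)$. The remainder
$r=s_1-s_a$ satisfies $\bm u_1-\bm u_a=\Ra\,T_kr+O(\varepsilon^2)$ and
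$\mathcal Ar=O(\varepsilon^2)$. Consequently both remainders are
$O(\varepsilon^2)$.

\subsubsection{The growth rates}
From Eqs.~(\ref{eq:ansatz}) and (\ref{eq:moment}) we now have
\begin{align*}
\int s_1&=1+\sigma m'+O(\varepsilon^2),\\
ik\int u_{1x}S&=k^2(vm-1)+O(\varepsilon^3).
\end{align*}
Insertion in Eq.~(\ref{eq:E}) yields
\begin{equation}
E=m'\sigma^2+v(m-\Gamma)k^2+O(\varepsilon^3).\label{eq:Eexp}
\end{equation}
For $m'\ne0$ every small root has $\sigma=O(k)$. Since $E$ is analytic in
$\sigma$, Rouch\'e's theorem in the variable $\sigma/k$ gives
Eq.~(\ref{eq:main}).

Now let the roll be stable and $\Gamma<m$. Then $E(0,k)>0$ for small $k$. At
$k=0$ the response is exactly
\[
s_1=-\big[1-\sigma\mathcal A(\sigma,0)^{-1}\big]\partial_yS .
\]
It tends to zero in the weighted $L^2$ norm as $\sigma\to\infty$, because
$\mathcal A(0,0)$ is densely defined and sectorial. By Eq.~(\ref{eq:E}),
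$E(\sigma_1,0)<0$ for some $\sigma_1>0$.

For small $k$, $\mathcal A$ is invertible on $0\le\sigma\le\sigma_1$. The
residuals above are continuous in $k$, so $E$ is continuous up to $k=0$, and
$E(\sigma_1,k)<0$. By reflection symmetry in $x$, $E$ is real for real $\sigma$.
It therefore has a zero in $(0,\sigma_1)$, which completes the proof of Result 2.

Without convection, Eq.~(\ref{eq:main}) reduces to
$\sigma\simeq vk\sqrt{1-v\Gamma/D}$. For $\Gamma\ge D/v$ no mode grows at all.
This is the classical absolute stability \cite{mullins}, and it is contained in
Result 3 below. By Results 1 and 2, a stable roll makes the same front unstable
throughout the nonempty range
\begin{equation}
D/v\le\Gamma<m .\label{eq:window}
\end{equation}

\subsection{Results for all wavenumbers}
\label{sec:all}
We turn to Eq.~(\ref{eq:ec}), in physical units. For $\ell=0$ it is the exact gap
average of the problem without convection. Integrals now run over $y>0$.

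For a planar front the gradient $G=-dS/dy$ obeys $DG(1+\ell^2G^2)=vS$. With
$\zeta=\ell G$, and the index $0$ for values at the front,
\begin{gather}
\zeta+\zeta^3=\frac{v\ell}{D}S,\quad
y=\frac Dv\Big[\ln\frac{\zeta_0}{\zeta}+\frac32(\zeta_0^2-\zeta^2)\Big],\nonumber\\
m=\frac Dv\,\frac{1+\frac43\zeta_0^2+\frac35\zeta_0^4}{1+\zeta_0^2}.
\label{eq:mdhs}
\end{gather}
We also need the local exponent of the flux law,
$N=d\ln J/d\ln G=(1+3\zeta^2)/(1+\zeta^2)$. It satisfies $1\le N\le N_0<3$.

\emph{Result 3. In the DHS regime all growth rates with
$\mathrm{Re}\,\sigma\ge0$ are real, and there is at most one for each $k$.}

\emph{(a) If $\Gamma\ge m$, no mode grows.}

\emph{(b) If $0<\Gamma<m$, the growing modes form one band $0<k<\kc$, with
$\kc^2<G_0/\Gamma$.}

\emph{(c) If $\Gamma=0$, then $vk\le\sigma\le\sqrt{N_0}\,vk$ for all $k$.}

For a front displacement of unit amplitude write $s_1=G\xi(y)$, so that $\xi$ is
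the displacement of the lines of constant $s$. Put $\omega=\sigma/v$. The
linearized diffusivities are $vS/G$ along the front and $NvS/G$ normal to it.
Differentiation of the planar equation gives $NSG'=-G^2$. With this,
Eq.~(\ref{eq:ec}) and the front conditions become
\begin{gather}
(NS\xi')'=(k^2S+\omega G)\,\xi,\label{eq:xi}\\
\xi(0)=b\equiv1-\Gamma k^2/G_0,\qquad \omega+\Gamma k^2=-N_0\xi'(0).\nonumber
\end{gather}
For $\mathrm{Re}\,\omega\ge0$, the Lax-Milgram theorem gives a unique solution $f$
of Eq.~(\ref{eq:xi}) with $f(0)=1$ and $\int S(|f'|^2+|f|^2)<\infty$. So
$\xi=bf$, and the dispersion relation is
\begin{equation}
\omega+\Gamma k^2=\Big(1-\frac{\Gamma k^2}{G_0}\Big)R(\omega,k),\label{eq:disp}
\end{equation}
where
\begin{equation}
R=-N_0f'(0)=\int\big[NS|f'|^2+(k^2S+\omega G)|f|^2\big].\label{eq:R}
\end{equation}
For real $\omega$, $f$ minimizes this integral.

Taken over $(y,\infty)$, the integral equals $-NS\bar ff'$ and has positive real
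part. Hence $|f|$ decreases strictly. Since $\int G=1$,
\begin{equation}
\int G|f|^2<1 .\label{eq:less}
\end{equation}
If $b\le0$, the real part of Eq.~(\ref{eq:disp}) excludes
$\mathrm{Re}\,\omega\ge0$. If $0<b\le1$, its imaginary part is
$(1-b\int G|f|^2)\,\mathrm{Im}\,\omega=0$, so $\omega$ is real.

Use the minimizer at one value of $\omega$ as a trial function at larger values.
Equation (\ref{eq:less}) then shows that $bR-\omega$ decreases strictly and tends
to $-\infty$. A positive root is therefore unique, and it exists exactly when
\begin{equation}
b\,R(0,k)/k^2>\Gamma .\label{eq:crit}
\end{equation}
The quotient $R(0,k)/k^2=\min\int(NSf'^2/k^2+Sf^2)$ decreases with $k$. The trial
function $1$ bounds it by $m$. This gives $\int Sf'^2\le mk^2$, so $f\to1$ and the
quotient tends to $m$ as $k\to0$. For $\Gamma>0$ the left side of
Eq.~(\ref{eq:crit}) thus falls strictly from $m$ to $0$ as $k^2$ goes from $0$ to
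$G_0/\Gamma$. This proves (a) and (b).

For (c), note that $-\int S(f^2)'=1-\int Gf^2$. The inequality
$Nf'^2+k^2f^2\ge-k(f^2)'$ then gives $R\ge\omega$ at $\omega=k$. The trial function
$e^{-ky/\sqrt{N_0}}$ gives $R\le\omega$ at $\omega=\sqrt{N_0}\,k$. The root lies
between these values. In particular the roll alone produces no cutoff.

\subsubsection*{Transport dominated by the roll}
If molecular diffusion along the cell is dropped from Eq.~(\ref{eq:ec}), then
$N=3$ and the roll has a sharp end:
\begin{equation}
S=\Big(1-\frac yL\Big)^{3/2},\quad
L=\frac32\Big(\frac{D\ell^2}{v}\Big)^{1/3},\quad m=\frac25L .\label{eq:L}
\end{equation}
With $r=L-y$ and $K=k/\sqrt3$, Eq.~(\ref{eq:xi}) reads
\[
r\,\partial_r^2\xi+\tfrac32\partial_r\xi=\big(K^2r+\tfrac12\omega\big)\xi .
\]
Its finite-energy solution is $e^{Kr}M(a,\frac32,-2Kr)$, where $M$ is Kummer's
function and $a=\frac34-\omega/(4K)$. Equation (\ref{eq:disp}) holds with
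$G_0=3/(2L)$ and
\begin{equation}
R=\sqrt3\,k\left[1-\frac{4a}{3}\,
\frac{M(a+1,\frac52,-2KL)}{M(a,\frac32,-2KL)}\right].
\end{equation}
For $\Gamma=0$ the root is $a=0$, that is
\begin{equation}
\sigma=\sqrt3\,vk,\qquad \xi=e^{-ky/\sqrt3}\label{eq:root3}
\end{equation}
for every $k$. As $m\propto v^{-1/3}$, this agrees with Eq.~(\ref{eq:main}), which
was derived independently.

For $\Gamma>0$ a growing mode has $\omega<\sqrt3k$. Since $R$ increases with
$\omega$, it lies between
$R(0,k)=\sqrt3k\,I_{5/4}(KL)/I_{1/4}(KL)$ and $\sqrt3k$, where $I_\nu$ is the
modified Bessel function. For $\Gamma/L\to0$ at fixed $\Gamma Lk^2$ these bounds
merge and $\Gamma k\to0$. In the unstable band we get
\begin{equation}
\sigma\simeq\sqrt3\,vk\big(1-\tfrac23\Gamma Lk^2\big),\qquad
\kc\simeq\sqrt{\frac{3}{2\Gamma L}} .
\end{equation}
This has the Saffman-Taylor form, although no viscosity contrast is present. The
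coefficient which a fit would read as a surface tension contains the length of the
roll.

\subsection{Comparison with the measurements}
\label{sec:test}
For their textured electrode ($d=155\,\mu$m), Schr\"oter et al.\ fitted a viscosity
ratio of $2.4$ and a surface tension of $3.5\times10^{-7}$\,N/m. We take
$D=8.6\times10^{-10}\,\mathrm{m^2/s}$ and $v=13.3\,\mu$m/s, the velocity they
report at the same voltage in a thicker cell. Their fitted curve then has initial
slope $0.41\,v$, cutoff $52\,\mathrm{cm^{-1}}$ and maximum $0.011\,\mathrm{s^{-1}}$.

In this cell $\Ra\approx330$. For a rough comparison we neglect convection
altogether, an approximation which our bounds do not control. With
$\delta=v\Gamma/D$ and lengths in units of $D/v$, we have $R^2+R=k^2+\omega$.
Equation (\ref{eq:disp}) is then of Mullins-Sekerka type, with slope
$\sqrt{1-\delta}$ and $\kc^2=\delta^{-1}-\delta^{-1/2}$.

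The fitted slope fixes $\delta=0.83$. With no further parameter we obtain
$\kc=51\,\mathrm{cm^{-1}}$ and a maximum of $0.007\,\mathrm{s^{-1}}$. The cutoff
agrees, while the maximum is too low by about a third. The value of $\delta$
suggests that the experiment is close to absolute stability, where the shift of
threshold in Eq.~(\ref{eq:window}) matters most.

This is only a consistency check. In particular, at fixed $\Gamma$ the model
predicts a dependence on $d$ through $m$, and none was resolved in
Ref.~\cite{schroeter}.

\section{Velocity field}
\label{sec:flow}

\subsection{Size of the convection zone}
\label{sec:size}
Equation (\ref{eq:L}) describes a roll of constant length, as observed at the
cathode. It gives $m=0.0084\,d\,\Ra^{2/3}\Pe^{-1/3}$. This scaling does not depend
on the DHS approximation.

\emph{Result 4. For $\Ra\to\infty$ at fixed $\Pe$, all planar states of the full
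equations satisfy}
\begin{equation}
C_0\le\frac{m}{d\,\Ra^{2/3}\Pe^{-1/3}}\le0.01+o(1),\label{eq:bounds}
\end{equation}
\emph{with a universal constant $C_0>0$.}

The upper constant is within 20\% of the DHS value. The lower bound shows that the
range (\ref{eq:window}) becomes arbitrarily wide.

We return to the units of Section \ref{sec:planar}. As in the energy argument of
Ref.~\cite{paparella}, multiply Eq.~(\ref{eq:S}) by $z$:
\[
\int U_zS=\int\partial_zS+\av{z\,\partial_yS}_{y=0}\le\sqrt{vm}+\frac v2 .
\]
We used Eq.~(\ref{eq:id}) and the fact that $-\partial_yS\ge0$ has mean $v$ at the
front. Taking $\chi=\psi$ in Eq.~(\ref{eq:psi}) gives
\begin{equation}
\|\Delta\psi\|^2\le\Ra\big(\sqrt{vm}+v/2\big).\label{eq:energy}
\end{equation}
The lowest eigenvalue of a clamped beam of unit length is $4.730\ldots^4>500$, so
$\|\psi\|^2\le\|\Delta\psi\|^2/500$. Equations (\ref{eq:id}) and (\ref{eq:moment})
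now yield
\begin{equation}
(vm-1)^2\le10^{-3}\,\Ra\,v\big(\sqrt{vm}+v/2\big)
\end{equation}
for all parameters. This implies the upper bound.

For the lower bound let $\varphi=30(1/4-z^2)^2$, so that $\av\varphi=1$ and
$\varphi<2$. Put $y_1=1/(32v)$ and $y_2=12m$. Let $\theta_j=6y(y_j-y)/y_j^3$ on
$(0,y_j)$ and zero elsewhere, and take
\[
\chi=\varphi(z)\int_0^y(\theta_1-\theta_2)\,dy' \in H_0^2 .
\]
For $y\le y_1$, Eq.~(\ref{eq:id}) gives $\av{1-S}\le\sqrt{vy/2}\le1/8$. Thus
$\int S\varphi\theta_1\ge3/4$. Also $\int S\varphi\theta_2\le3m/y_2=1/4$, and hence
$\int S\,\partial_y\chi\ge1/2$. Because $y_2>y_1$, we have
$\|\Delta\chi\|^2\le C(m+v^3)$ with a universal $C$. Equations (\ref{eq:psi}) and
(\ref{eq:energy}) then give
\[
\Ra\le4C\big(\sqrt{vm}+v/2\big)(m+v^3),
\]
which implies the lower bound.

\subsection{Orientation of the velocity vectors}
\label{sec:lag}
As in Ref.~\cite{schroeter}, let $\alpha$ be the angle between the $y$ axis and the
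line along which a fluid particle moves, seen from above. Let $\beta$ be the angle
of the front normal at the point where this line meets the front.

\emph{Result 5. For every growing mode in the DHS regime, $\alpha/\beta$ lies
strictly between $0$ and $1$ and decreases with the distance $y>0$ from the front.
The orientation of the roll repeats that of the front with a positive delay.}

By Eq.~(\ref{eq:cubic}) the horizontal velocity is normal to the lines of constant
$s$ at every height. Their displacement is $bf(y)$ times that of the front. To first
order in the amplitude,
\begin{equation}
\alpha/\beta=b\,f(y).
\end{equation}
For a growing mode we showed that $0<b\le1$, that $f$ is real and that $|f|$
decreases strictly from $1$. So $f$ stays positive. Both angles grow as
$e^{\sigma t}$, and therefore
\begin{equation}
\alpha(y,t)=\beta(t-\tau),\qquad \tau=-\frac{\ln[bf(y)]}{\sigma}>0 .
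\end{equation}
This proves Result 5. In the case of Eq.~(\ref{eq:root3}) the delay is
\begin{equation}
\tau=y/(3v).
\end{equation}
It does not depend on $k$, so it applies to any superposition of growing modes.

The lag is present at constant viscosity and for $\Gamma=0$. A gel is thus not
needed to produce it. We do not predict the measured mismatch of about $15$ degrees,
because that experiment is outside the quantitative range of the DHS approximation.
Indeed, solving $D\partial_z^2\tilde s=\bm u\cdot\nabla s$ with
Eq.~(\ref{eq:cubic}) gives a top-to-bottom variation of the depletion of
$504\,\zeta_0^2/\Ra$. This is about $1$ for $d=300\,\mu$m, 50\,mM and
$v=10\,\mu$m/s.

With the same material constants at 0.5\,M and $v=0.5\,\mu$m/s, the variation is
only $0.06$, while Eq.~(\ref{eq:mdhs}) gives $m=2.6\,D/v$. Slow growth in
concentrated solutions would therefore be suited to a quantitative test.

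\section{Summary and conclusions}
\label{sec:concl}
We have derived the dispersion relation of a transport-limited deposition front
coupled to its own convection roll. For the full Stokes flow, the roll enters the
long-wave growth rate only through the thickness $m(v)$ of the depleted layer. This
thickness can be measured at a planar front, for example by interferometry, so
Eq.~(\ref{eq:main}) can be tested without knowing the flow.

Convection always increases $m$, by a factor of order $(\Ra\,\Pe)^{2/3}$ when it is
strong. A stable roll can therefore switch the instability on at fixed $\Gamma$.
Unlike the two explanations suggested in Ref.~\cite{schroeter}, this mechanism needs
neither a change of surface tension nor shear thinning.

In the DHS regime the condition $\Gamma<m$ is necessary as well as sufficient. The
unstable modes form one band, and the dispersion relation has a closed form when the
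roll dominates the transport. The lag of the velocity field is a general property of
the growing modes in this regime.

The model does not derive $\Gamma$ from the chemistry of the gel, and it omits the
inert electrolyte and variations of the viscosity. These would have to be included
in a complete account of the finger morphology.

\end{document}
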